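# Optimal Concrete Security Bounds for Simulation-Based Proofs in IPDL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value of a concrete security theorem depends on the cost of the reduction behind it. For IPDL, a calculus for simulation-based proofs of multi-party protocols, Sojakova, Codescu and Gancher showed that an adversary of cost $y$ can absorb a program context of size $z$ at cost $y^2+8yz+15z^2$ plus linear terms. Each absorption loses $2z\eta$ in advantage, where $\eta$ is the failure probability of a sampler.

We determine the optimal order of this cost. We lower it to $yz/6+z^2/120$ plus linear terms, and prove unconditionally that $\Omega(yz+z^2)$ is necessary. The cost becomes linear when either side of the assumption has predictable timing.

We also lower the loss to $1-(1-\eta)^s\le z\eta/8$, where $s$ counts the samplings in the context. This term is optimal, including its constant, when adversaries have a bounded number of tapes. The new bounds apply to existing IPDL derivations unchanged.

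## 1 Introduction

A simulation-based proof of a Multi-Party Computation (MPC) protocol repeatedly replaces one side of a cryptographic assumption by the other inside a large program context. Each replacement is justified by a reduction that runs the context together with the original adversary. The assumption must hold against this combined adversary, so its cost determines the parameters with which the protocol can be deployed.

IPDL [2] expresses such proofs as equational derivations. Sojakova, Codescu and Gancher [1] gave it a Turing Machine semantics and a soundness theorem that turns any derivation into a concrete bound. Suppose that built-in operations have cost $x$, the adversary has cost $y$, and the context has size $z$. Their theorem requires the assumption to hold against cost

$$\mathcal P(x,y,z)=y^2+8yz+15z^2+(|\Sigma_f|+|\Sigma_d|+1)x+34y+47z+c_\Sigma .$$

Here $|\Sigma_f|$ and $|\Sigma_d|$ count function and distribution symbols, and $c_\Sigma\ge161$.

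The term $y^2$ halves the number of bits of security. The authors of [1] also suggest that the quadratic overhead of their interpreter can be made near-linear, which raises the question whether $\mathcal P$ itself can be linear.

We answer this question. Every resource of the reduction can be made linear except for its number of rounds. An adversary learns that an output is available only by querying it. This forces $\Theta(yz+z^2)$ rounds in the worst case, although not for the assumptions used in [1].

### 1.1 Contributions

We prove:

- a soundness theorem whose polynomial has no $y^2$ term, is independent of the signature, and is coefficientwise at most $\mathcal P$, with an error term at least 16 times smaller (Theorem 1);
- a linear bound for assumptions with a fixed interface, and for assumptions in which one side has predictable timing (Theorem 1);
- a matching lower bound $\Omega(yz+z^2)$, valid for all reductions, black-box or not, and even for assumptions of near-linear size (Theorem 2);
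- a matching lower bound for the error term when the number of tapes is bounded (Theorem 3), and that the term can be removed when it is not (Corollary 1).

**Limitations.** We have not optimized the numerical coefficients of our polynomial. For a bounded number of tapes we do not show that its term $x$ is necessary; this matters only if $x$ exceeds $yz+z^2$. Our proofs are not mechanized.

**Structure of paper.** Section 3 recalls IPDL and explains the results on an example. Section 4 states them in full, and Section 5 applies them. The appendices contain the proofs.

## 2 Related Work

The closest work is [1], and we know of no later improvement of its bound. We take from it the proof system, the adversary model, the soundness of exact equality, and the plan of absorbing a whole context at once. Barbosa et al. [3] verify the cost of individual reductions in EasyCrypt. HOPSCOTCH [4] derives advantage bounds from game-hopping proofs in Lean, but does not verify running times.

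Several of our tools are standard. The description of a network by a least fixed point is due to Kahn [5], and was applied to MPC by Micciancio and Tessaro [6]. Our couplings are identical-until-bad arguments [7]. The axiom in our lower bound routes signals by sorting, following Batcher [8] and Nassimi and Sahni [9]. Bernstein and Lange [10] discuss how uncharged precomputation distorts concrete security, and Corollary 1 is an instance of that effect.

## 3 Overview: IPDL and the Cost of Absorption

### 3.1 Background: IPDL

IPDL protocols communicate over typed channels, each of which receives at most one value. *Expressions* are built from variables, the constants $\checkmark,\mathsf{true},\mathsf{false}$, pairs, projections and function symbols. *Reactions* and *protocols* have the forms

$$R::=\mathsf{ret}\ e\mid\mathsf{samp}\ d\ e\mid\mathsf{read}\ c\mid\mathsf{if}\ e\ \mathsf{then}\ R\ \mathsf{else}\ R\mid v\leftarrow R;\,R,$$

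$$P::=0\mid c:=R\mid (P\,\|\,P)\mid\mathsf{new}\ c\ \mathsf{in}\ P.$$

A read blocks until its channel has a value. We write $P:I\to O$ if $P$ has inputs $I$ and outputs $O$. An *interpretation* gives meaning to the symbols and represents values of type $\tau$ by strings of length $|\tau|$ over $\{0,1,\bullet\}$.

The *size* $\|P\|$ of [1] is the sum of the following weights over the syntax tree.

| Construct | Weight |
|---|---|
| pair | $0$ |
| protocol $0$ | $1$ |
| constant, $\mathsf{ret}$, parallel composition | $3$ |
| conditional, assignment | $5$ |
| variable or $\mathsf{new}$ at type $\tau$ | $\lvert\tau\rvert+5$ |
| read or bind at type $\tau$ | $\lvert\tau\rvert+6$ |
| application or sampling at $\sigma\to\tau$, projection from $\sigma\times\tau$ | $\lvert\sigma\rvert+\lvert\tau\rvert+5$ |

### 3.2 Example: Authenticated-To-Secure Channel

The running example of [1] sends $n$ encrypted messages. Its proof invokes the CPA axiom once, in a context of size

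$$z=6n|\mathsf{msg}|+3n|\mathsf{ctxt}|+96n+12.$$

The axiom has inputs $\mathsf{In}[i]$ and outputs $\mathsf{Enc}[i]$.

A reduction that knows nothing about this axiom queries every missing output after each new input, which takes on the order of $n^2$ rounds. Here, however, $\mathsf{Enc}[i]$ becomes available exactly when $\mathsf{In}[i]$ does, so most of these queries are unnecessary. We call a protocol that makes such predictions a *clock*.

A clock for only one side of an axiom is enough. The reduction queries each output just before and just after the input that should release it. Values never disappear, so these two queries detect any deviation from the clock. A deviation tells the reduction which side it is facing.

### 3.3 The Main Theorem

**Theorem (informal).** *Each use of an assumption contributes at most $\varepsilon+1-(1-\eta)^s$ to the distinguishing advantage, where $\varepsilon$ is the best advantage against the assumption at cost $O(x+yz+z^2)$. The dependence of this cost on $y$ and $z$ is optimal. With a clock of size $w$, cost $O(x+y+z+w)$ suffices.*

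## 4 Optimal Cost-Aware Bounds for IPDL

### 4.1 Approximate Congruence and Equality

Fix finitely many approximate axioms $P^i\approx Q^i:I^i\to O^i$. As in [1], the exact theory is assumed to be sound.

A *congruence* $P\cong Q$ is obtained from one axiom by renaming channels, adding unused inputs, hiding outputs, and composing both sides with common protocols $R$. These protocols form its *context*, whose size is the sum of the numbers $\|R\|+3$.

A *derivation* of $P\approx Q$ is a chain of exact equalities and congruences, each used in either direction. We write $\xi^i$ for the number of its congruences that use axiom $i$. We let $z_i$ bound the size of each of their contexts, and let $s_i$ be the largest number of occurrences of $\mathsf{samp}$ in one of them. A sampling together with its argument has size at least 8, so $s_i\le z_i/8$.

### 4.2 Adversaries

We recall the model of [1], suppressing an injective renaming of channels. An adversary for type $I\to O$ may query a set $I'\subseteq O$ of channels and assign to a set $O'\supseteq I$ disjoint from $O$. It has a fixed number of rounds, and its states are strings of a fixed length.

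In each round the protocol first runs until it blocks. A probabilistic machine $\mathsf T$ then maps the adversary's state to an action and a new state. There are three kinds of action:

- The action $\bot$ does nothing.
- The action $i\in O'$ runs a machine $\mathsf O_i$ on the state. The result, unless it is $\bot$, is supplied on channel $i$. Only the first value supplied has an effect.
- The action $o\in I'$ queries $o$. If $o$ has a value, a machine $\mathsf I_o$ maps that value and the state to a new state.

Finally a machine $\mathsf D$ maps the state to a bit. If $\mathsf T$ fails, the interaction ends without a bit. The adversary is *error-free* if $\mathsf T$ never fails.

An adversary has *cost at most $K$* if $K$ bounds each of the following:

- its numbers of rounds, tapes and additional tape symbols;
- the numbers $|I'|$ and $|O'|$, and the lengths of values on these channels;
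- the length of its state;
- the number of control states and the running time of each machine.

Our constants refer to the following conventions. Tapes are two-way infinite, heads may stay in place, and pairs are concatenated. Inputs and outputs start under the head of the first tape and end at the next blank.

Write $\mathsf{adv}(A;P,Q)=\big|\Pr[A\rightleftharpoons P=1]-\Pr[A\rightleftharpoons Q=1]\big|$. Let $\varepsilon^i(K)$ be the supremum of $\mathsf{adv}(B;P^i,Q^i)$ over error-free adversaries $B$ of cost at most $K$.

**Definition 1.** An interpretation is *$(x,\eta)$-bounded*, for $0\le\eta\le1$, if every function and distribution symbol has a machine with at most $x$ states, steps and tapes, as follows. Functions are computed exactly. For a distribution symbol $d$ and an argument $v$, there are $e\le\eta$ and distributions $\mu,\mu'$ such that the machine yields $(1-e)\mu+e\cdot\mathsf{fail}$, while $d(v)=(1-e)\mu+e\mu'$.

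This is the hypothesis of [1] on built-in operations. The bound on their tapes is implicit there, since its reduction has only one more tape than the adversary.

### 4.3 Clocks

**Definition 2.** A *clock* for $H:X\to Y$ is a protocol without sampling that has inputs $X$ and an output $\hat o$ for each $o\in Y$, with the following property. For every partial assignment to $X$, with probability 1, the protocol $H$ gives $o$ a value if and only if the clock gives $\hat o$ a value.

If no read of $H$ lies in a branch of a conditional, then $H$ has a clock of size at most $3\|H\|$. To obtain it, replace every assigned channel by a copy of unit type, and every reaction by the sequence of its reads followed by $\mathsf{ret}\ \checkmark$. An assignment $c:=R$ then has size at most $2\|R\|+11$.

### 4.4 Concrete Security

Define

$$\mathcal L(x,y,z)=x+20(y+z+1),\qquad \mathcal P^*(x,y,z)=\frac{yz}{6}+\frac{z^2}{120}+\mathcal L(x,y,z).$$

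**Theorem 1 (Soundness of approximate equality).** *Fix an $(x,\eta)$-bounded interpretation, a derivation of $P\approx Q$, and an adversary $A$ of cost at most $y$. For each axiom $i$, let $K_i$ be any one of*

1. $\mathcal P^*(x,y,z_i)$;
2. $\mathcal L(x,y,z_i)+|I^i|\,|O^i|$;
3. $\mathcal L(x,y,z_i+w_i)$, *provided that $P^i$ or $Q^i$ has a clock of size at most $w_i$.*

*Then*

$$\mathsf{adv}(A;P,Q)\le\sum_i\xi^i\Big(\varepsilon^i(K_i)+1-(1-\eta)^{s_i}\Big)\le\sum_i\xi^i\Big(\varepsilon^i(K_i)+\frac{z_i\eta}{8}\Big).$$

*If $A$ and the built-in machines have at most $t$ tapes, then $\varepsilon^i$ may be restricted to adversaries with $t+2$ tapes.*

In comparison, Theorem 1 of [1] has cost $\mathcal P(x,y,z_i)$ and error term $2z_i\eta$. It also needs the axioms to hold against adversaries that may fail.

The proof uses two lemmas.

**Lemma 1 ([1, Lemma 1]).** *If $P=Q$ is derivable in a sound exact theory, then $\mathsf{adv}(A;P,Q)=0$ for every adversary $A$.*

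**Lemma 2 (Absorption).** *Let $P\cong Q$ be a congruence for an axiom $H_0\approx H_1:X\to Y$. Suppose that its context has size at most $z$, has at most $s$ samplings, and reads $m$ channels of $Y$. For every $A$ of cost at most $y$ there is an error-free $B$ of cost at most $\mathcal L(x,y,z)+m|X|$ such that*

$$\mathsf{adv}(A;P,Q)\le\mathsf{adv}(B;H_0,H_1)+1-(1-\eta)^s .$$

*If $H_0$ or $H_1$ has a clock of size at most $w$, there is such a $B$ of cost at most $\mathcal L(x,y,z+w)$. Here only the symbols occurring in the context and the clock are assumed to be $(x,\eta)$-bounded. The adversary $B$ needs two more tapes than $A$ and the machines for these symbols.*

We prove Lemma 2 in Appendices A–C.

*Proof of Theorem 1.* By Lemma 1 and the triangle inequality, it suffices to apply Lemma 2 to each congruence in the derivation. Choice (3) is immediate, and choice (2) follows from $m\le|Y|$.

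For choice (1), let $I$ be the inputs of $P$ and let $k$ be the number of assignments in the context. Each channel of $X$ lies in $I$ or is assigned by the context. Since $I\subseteq O'$, we get $|X|\le y+k$. The weights of reads and assignments give $6m+5k\le z$, hence $30mk\le z^2/4$. Therefore $m|X|\le yz/6+z^2/120$. ∎

### 4.5 Optimality

Both remaining quadratic terms are necessary.

**Theorem 2 (Optimality of the cost).** *There is a constant $c>0$ such that for all $y,z\ge1/c$, over the signature consisting of one fair coin, there are*

- *an axiom of size $O((y+z)\log^3(y+z))$,*
- *a congruence $P\cong Q$ for this axiom with context size at most $z$, and*
- *an error-free one-tape adversary $A$ of cost at most $y$ with $\mathsf{adv}(A;P,Q)=1$,*

*such that every adversary with at most $c(yz+z^2)$ rounds has advantage at most $2^{-cz}$ against the axiom, whatever its other resources.*

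In this theorem $x=O(1)$ and $\eta=0$. It rules out every cost bound $o(yz+z^2)$, even if one accepts a multiplicative loss of $2^{o(z)}$ in advantage. The proof, in Appendix D, also shows that the coefficient 1 of $m|X|$ in Lemma 2 is sharp.

For the error term, one feature of the model needs attention. The cost measure of [1] does not charge for transition tables. A machine with $\lambda+1$ tapes can therefore compute any function from $\lambda$ bits to $\lambda$ bits by table lookup, at cost $O(\lambda)$. This has the following consequence (Appendix E).

**Corollary 1 (Unrestricted tapes).** *For every interpretation, bounded or not, every derivation of $P\approx Q$, and every $A$ of cost at most $y$,*

$$\mathsf{adv}(A;P,Q)\le\sum_i\xi^i\,\varepsilon^i\big(\mathcal P^*(z_i+2,\,y,\,z_i)\big).$$

Thus, under the literal definitions, the optimal theorem has cost $\Theta(yz+z^2)$ and no error term. Computational assumptions, however, require such lookups to be excluded, for instance by fixing the number of tapes. Theorems 1 and 2 remain valid under this restriction, and the error term of Theorem 1 is then sharp (Appendix F).

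**Theorem 3 (Optimality of the error).** *Fix integers $s,\xi,t\ge1$ and a dyadic rational $0<\eta<1$. Put $\delta=1-(1-\eta)^s$ and suppose that $\xi\delta\le1$. For all large $\lambda$ there is an instance of Theorem 1 with $x,y,z_i=O(\lambda)$ such that:*

- *axiom 1 is used $\xi$ times, in contexts with $s$ samplings each;*
- *adversaries with $t$ tapes and cost at most $2^{c\lambda/t}$ have advantage at most $2^{-\lambda/5}$ against axiom 1, where $c>0$ is absolute;*
- *all other axioms are perfectly indistinguishable and are used in the empty context;*
- $\mathsf{adv}(A;P,Q)=(1-(1-\eta)^\lambda)\,\xi\delta$.

## 5 Case Studies

We reuse the derivations and context sizes of [1].

**Authenticated-To-Secure Channel.** The assignments

$$\widehat{\mathsf{Enc}}[i]:=\big(v\leftarrow\mathsf{read}\ \mathsf{In}[i];\ \mathsf{ret}\ \checkmark\big)$$

form a clock for the CPA axiom, of size at most $n(2|\mathsf{msg}|+26)\le z/3$. The reduction therefore costs at most $x+20y+27z+20$.

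For example, take $n=2^{20}$, 128-bit messages, 256-bit ciphertexts, $x\le2^{30}$ and $y=2^{40}$. The bound of [1] requires CPA security at a cost above $2^{80}$. Theorem 1 requires it at a cost below $2^{45}$.

**One-Time Pad from Diffie-Hellman.** The DDH axiom has a constant number of channels. Choice (2) gives cost $x+20(y+z)+O(1)$.

**Multi-Party GMW.** Each axiom concerns one oblivious transfer, so its interface does not grow with the number $N$ of parties or the number $W$ of wires. Choice (2) again gives cost $x+20(y+z)+O(1)$. With the context size $z=O(N^2W)$ reported in [1], the cost falls from $O(x+y^2+N^4W^2)$ to $O(x+y+N^2W)$.

## 6 Future Work

The numbers $s_i$ and the syntactic test for a clock are easy to compute, and could be added to the tool of [1]. It would also be useful to mechanize Lemma 2, and to find the optimal bound for a cost measure that charges total running time and program length.

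## A Protocols with Fixed Coins

After renaming bound channels apart and dropping their binders, a protocol is a finite set of assignments $c:=R_c$. Each occurrence of $\mathsf{samp}$ is executed at most once. We may therefore draw in advance an independent sample for every occurrence and every possible argument. We call these samples the *coins*.

Fix the coins. On a partial valuation $u$ of the channels, a reaction $R$ either blocks or has a value $R(u)$. In the latter case it has the same value on every extension of $u$. Call $u$ *closed* if $u(c)=R_c(u)$ whenever the right side is defined.

**Lemma 3.** *Run a protocol with fixed coins, supplying inputs $a$ in any order and delivering values to reactions with any delays. Suppose that no reaction can proceed, and that every value has been delivered to all reactions that read it. Then the current valuation is the least closed extension of $a$.*

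*Proof.* The hypothesis says that the current valuation is closed. Let $u$ be any closed extension of $a$. If $u$ extends the valuation at some moment and $c$ is the next channel to be computed, then $R_c(u)$ is the value computed. Hence $u(c)$ is that value as well. By induction, $u$ extends the final valuation. ∎

## B Running Scripts on a Turing Machine

We describe our reductions as *scripts*. A script has a memory of $n$ cells, including a result bit and an interval for each channel that it uses. An *update* is a map on memory that acts on each cell separately. A *command* either does nothing or does one of the following:

- It *calls* a machine, possibly the identity, on a fixed set of cells read from left to right, and stores the result in a fixed interval.
- It *sends* the content of a channel's interval on that channel.
- It *queries* a channel. If a value is returned, it is stored in the channel's interval, and an update depending only on the channel is applied.

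A command ends with an *exit*, which applies an update and names the next command or switch. For a query, this happens before the answer arrives. A call may have several exits, selected by failure or by the first symbol of the result. The action returned by $\mathsf T$ selects an exit and is not stored. Nothing is stored after a failure, or when $\mathsf O_i$ returns $\bot$.

A *switch* has a test for each cell. It finds the leftmost cell that passes its test, and chooses a command from that cell's position and content. If there is no such cell, it chooses a default command. A *step* is one command, together with the switch that chose it, if any.

Commands, switches and exits are called *labels*. A command with a single exit shares its label with that exit.

**Lemma 4.** *Suppose that the machines called by a script have at most $t$ tapes and at most $h\ge1$ states and steps. Suppose also that they receive arguments in their domains whenever the answers to queries are well typed. Then an error-free adversary performs one step of the script per round. It has $t+2$ tapes and states of length $n+1$, and its machines have at most $4n+h+5$ states and steps. Its additional symbols are the labels and the symbols of the memory and of the called machines.*

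*Proof.* The state is the last exit taken, initially a dummy exit, followed by the memory. The transition machine has a memory tape and a label tape besides the $t$ tapes used for calls. The head of the label tape never moves. During a pass over memory, the control state records only the position, and the label is read from its tape. The machine works in six stages.

1. It erases the stored exit and writes its target on the label tape (1 transition).
2. From left to right, it moves the memory to the memory tape, erasing the first tape. If the label is a switch, it is replaced by the chosen command during this pass ($n$ transitions).
3. From right to left, it copies the argument of the call, if any, to the first tape ($n$ transitions).
4. It runs the called machine. All called machines share one set of $h$ control states, and the label selects the transition table. When the machine halts, one more transition records the exit and skips any action symbol (at most $h+1$ transitions).
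5. From left to right, it stores the result and applies the update ($n$ transitions).
6. From right to left, it writes a blank, the memory, the exit and the adversary's action on the first tape ($n+3$ transitions).

This takes at most $4n+h+5$ transitions. Including the accepting state, it needs at most as many control states. It always accepts, because the failure of a call only selects an exit.

The machine for receiving a value on $o$ leaves the state unchanged unless the stored exit belongs to a query on $o$. It moves the value to a second tape, rewinds that tape, and then passes over the memory and back. This needs at most $4n+3$ transitions.

The machine for sending on $i$ returns $\bot$ unless the exit belongs to a send on $i$, and otherwise returns the interval of $i$. The decision machine returns the result bit. Each needs at most one pass in each direction.

Take as the set of states all strings reachable from the initial state by the transition and receiving machines. Each is a configuration of the script under some well-typed answers, so the bounds hold on all of them. ∎

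## C Absorption: Proof of Lemma 2

Let $P,Q:I\to O$. Flatten them as in Appendix A, and identify the axiom with its renamed copy. By induction on the congruence, they become $H_0\,\|\,C$ and $H_1\,\|\,C$, where:

- $C$ is a set of assignments of total size at most $z$;
- every channel of $X$ lies in $I$ or is assigned by $C$;
- every channel of $O$ lies in $Y$ or is assigned by $C$;
- every channel read by $C$ lies in $I\cup Y$ or is assigned by $C$.

Let $M\subseteq Y$ be the set of $m$ outputs that $C$ reads. Then $m\le z/6$ and $|X|\le y+z/5$. Put $z'=z+w$ when a clock is used, and $z'=z$ otherwise.

### C.1 Compiling the Context

We compile $C$, and the clock if there is one. Allocate an interval for:

- each channel that occurs in them;
- each bound variable;
- each argument of an application, sampling or projection;
- each condition.

By induction, the size of an expression or reaction is at least the length of its type. The assigned channels therefore need at most $z'$ cells. Every other interval is covered by the weight of a distinct syntax node. The total is at most $2z'$ cells.

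Each expression and reaction is compiled, for a given destination interval, into *instructions*.

- A variable or read copies an interval to the destination. A constant writes its value.
- A pair compiles its components for the two parts of the destination, and $\mathsf{ret}\ e$ compiles $e$.
- An application, sampling or projection first computes its argument, and then makes one call.
- A bind computes its first reaction into the variable's interval, and then its second reaction into the destination.
- A conditional computes its condition and branches on it, by an identity call with two exits. Both branches have the same destination and continuation.
- An assignment to $c$ computes its reaction into the interval of $c$, and then *publishes* $c$, as defined below.

Each instruction belongs to a distinct node of weight at least 3. There are thus at most $z'/3$ instructions, and each is executed at most once.

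An instruction has a cell with two bits, *current* and *ready*, and is *enabled* when both are set. Initially the first instruction of each assignment is current, and all instructions except reads are ready. Executing an instruction passes the current bit to its successor.

Every channel that occurs in the compiled code or lies in $I\cup I'$ has a cell with a bit *known*. Channels of $X$ have a second bit *pending*, and channels of $M$ have a second bit *due*. To publish $c$ is to set its known bit, its pending bit if it has one, and the ready bits of all reads of $c$. This is an update. A successful query publishes its channel.

Channels of $I\cup I'$ that do not occur in the compiled code share a buffer of $y$ cells. One cell counts the remaining rounds of $A$, and one holds the result, initially 0. The state of $A$ is at the right end of memory. Altogether,

$$n\le 2z'+z'/3+z'/5+4y+2\le4y+3z'+2 .$$

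### C.2 The General Reduction

Initially every channel of $M$ is due. The script repeatedly performs the first applicable rule below. We order the cells so that one switch makes this choice.

1. If some $i\in X$ is pending, send it, clear its pending bit, and mark every unknown channel of $M$ as due.
2. If some $o\in M$ is due, clear that bit and query $o$.
3. If an instruction of $C$ is enabled, execute it.
4. If the counter is positive, decrement it and play one round of $A$.
5. Store the decision of $A$ as the result and stop.

To stop means to idle in all remaining rounds. If a sampler fails, the script stops with result 0.

A round of $A$ begins with a call to $\mathsf T$ and takes at most three steps.

- If $\mathsf T$ fails, stop with result 0.
- On an action $i\in I$ with $i$ unknown, call $\mathsf O_i$. If it returns a value, store it and publish $i$.
- On an action $o\in I'$, first check whether $o\in Y\setminus M$, and if so clear its known bit and query it. Then, in either case, call $\mathsf I_o$ if $o$ is known.
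- On any other action, do nothing.

All calls receive well-typed arguments. In particular, a value in the shared buffer is used before the next round of $A$ begins.

Let $B$ be the adversary given by Lemma 4, and let $B^*$ be the same script with ideal samplers. Fix the coins of $A$, $C$ and $H_b$. Whenever $B^*$ chooses rule 4, the following holds:

$(*)$ $C$ cannot proceed, every value on $X$ has been sent, and every channel of $M$ that has a value is known.

The last part holds because each unknown channel of $M$ has been queried since the last send, or since the start if nothing has been sent.

By Lemma 3, the joint valuation is then that of $H_b\,\|\,C$ on the inputs supplied by $A$. Induction on the rounds of $A$ shows that $A$ has the same view as in its interaction with $H_b\,\|\,C$. Put

$$p_b=\Pr[A\rightleftharpoons H_b\,\|\,C=1],\qquad q_b^*=\Pr[B^*\rightleftharpoons H_b=1],$$

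and number the two sides so that $p_1\ge p_0$. We have shown that $q_b^*=p_b$.

The script takes at most $3y$ steps for $A$, $z/3$ instructions, $|X|$ sends, $m(|X|+1)$ queries under rule 2, and one final step. Hence $4y+z+1+m|X|$ rounds suffice.

### C.3 The Reduction with a Clock

Suppose that $H_a$ has a clock. To *raise an alarm* means to stop with result $1-a$. We change the script as follows.

- The initial memory holds the clock already run on the empty input. A channel $o\in M$ is initially due exactly when $\hat o$ has a value.
- A new rule 0, of highest priority, executes enabled instructions of the clock. The instruction that publishes $\hat o$, for $o\in M$, also marks $o$ as due and queries it. If $o$ has a value, the script raises an alarm.
- Rule 1 no longer marks channels as due.
- Rule 2 raises an alarm if its query returns no value.
- Before stopping because $A$ has finished or failed, the script queries every unknown channel of $M$. If one has a value, it raises an alarm.

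Channels of $X$ are published one at a time, and only when rules 0–2 do not apply. Thus, at a query under rule 0, the axiom has received all inputs except the pending one, and on those inputs the clock had blocked without producing $\hat o$. At a query under rule 2, and at a final query, the axiom and the clock have the same inputs and the clock is blocked. By Definition 2, no alarm occurs against $H_a$.

Now consider any run of $B^*$ without an alarm, against either side. We claim that $(*)$ holds whenever rule 4 is chosen. Let $o\in M$. If $\hat o$ has a value at that moment, then rule 2 has already made $o$ known. Otherwise $o$ is queried later, under rule 0 or at the end, and is found to have no value. Values never disappear, so $o$ had no value at the moment in question. This proves the claim.

It follows that $B^*$ reproduces the result of $A$ against $H_a$. Against $H_{1-a}$, it either does so or returns $1-a$. For both values of $a$ this gives $q_1^*\ge p_1$ and $q_0^*\le p_0$.

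The checks take at most five steps per channel of $M$. The number of rounds is therefore at most

$$3y+z'/3+|X|+5m+2\le4y+2z'+2.$$

### C.4 Error and Cost

Both reductions satisfy $q_1^*-q_0^*\ge p_1-p_0$. By Definition 1, we can couple $B$ with $B^*$ so that at each sampling they obtain the same value unless $B$ fails. Failure has conditional probability at most $\eta$. The two runs therefore agree with probability at least $(1-\eta)^s$, and otherwise $B$ returns 0. Hence $q_b=\Pr[B\rightleftharpoons H_b=1]$ satisfies

$$0\le q_b^*-q_b\le1-(1-\eta)^s .$$

Both errors have the same sign, so

$$q_1-q_0\ge p_1-p_0-\big(1-(1-\eta)^s\big).$$

It remains to bound the resources other than rounds. By Lemma 4, each machine has at most

$$4n+\max(x,y)+5\le x+17y+12z'+13$$

states and steps. The labels are counted as follows.

| Source | Labels, at most |
|---|---|
| each channel of $I'$ | 3 |
| each channel of $I$ | 4 |
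| each channel of $X$ | 1 |
| each channel of $M$ | 7 |
| each instruction | 3 |
| the call to $\mathsf T$ | $2y+3$ |
| main switch, start, decision, alarm and idling | 8 |

The total is at most $10y+3z'+11$. We also need $3y$ symbols for the alphabet and channel names of $A$, $y+1$ counter values, four symbols for pairs of bits, and $\bullet$. This makes at most $14y+3z'+17$ symbols.

Finally, $B$ assigns to $X$ and queries $M\cup(I'\cap Y)$. Both sets have at most $y+z$ channels, carrying values of length at most $\max(y,z)$. There are at most $\max(x,y)+2$ tapes. All these quantities, and the state length $n+1$, are at most $\mathcal L(x,y,z')$. Together with the round bounds, this proves Lemma 2. ∎

## D Optimality of the Cost: Proof of Theorem 2

### D.1 The Axiom

Let $m$, $N$ and $1/\gamma$ be powers of two, with $\gamma\le1/4$ and $1\le\gamma m/4\le N$. Put

$$p=\frac{\gamma m}{4N},\qquad\rho=1-p+p\gamma\ge\gamma .$$

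For $b\in\{0,1\}$, the protocol $G_b$ draws the following independent secrets. Each $k\in\{1,\dots,m\}$ has a uniform bit $\kappa_k$, its *tag*. Each *stage* $j\in\{1,\dots,N\}$ is *active* with probability $p$, and has a uniform index $\pi_j\in\{1,\dots,m\}$ and a uniform bit $\beta_j$.

The inputs are Boolean channels $\mathsf{Ack}_k$ and $\mathsf{Ans}_j$. The *correct* value of $\mathsf{Ack}_k$ is $\kappa_k$. The correct value of $\mathsf{Ans}_j$ is $\beta_j$ if stage $j$ is active, and 0 otherwise. A stage $j\le N+1$ is *open* once $\mathsf{Ans}_1,\dots,\mathsf{Ans}_{j-1}$ have values, correct or not. The outputs are:

- $\mathsf{Tag}_k$ carries $\kappa_k$ once an active stage $j$ with $\pi_j=k$ is open, or stage $N+1$ is open.
- $\mathsf{Hint}_j$ carries $\beta_j$ once stage $j$ is open and $\mathsf{Ack}_{\pi_j}$ has a value, provided that stage $j$ is active. Otherwise it never has a value.
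- $\mathsf{Out}$ receives a value once all inputs have values. This value is $b$ if all inputs are correct, and 0 otherwise.

The axiom is $G_0\approx G_1$.

### D.2 Distinguishing in a Context

Compose $G_b$ with the assignments $\mathsf{Ack}_k:=\mathsf{read}\ \mathsf{Tag}_k$. This context has size $15m$. As soon as stage $j$ opens, $\mathsf{Hint}_j$ now has a value exactly when the stage is active.

Consider the adversary that, for $j=1,\dots,N$, queries $\mathsf{Hint}_j$ and copies its value to $\mathsf{Ans}_j$, answering 0 if there is none. It then returns the value of $\mathsf{Out}$. It has one tape, cost $O(N)$ and advantage 1.

If $p=1$, the context can also contain the assignments $\mathsf{Ans}_j:=\mathsf{read}\ \mathsf{Hint}_j$. Its size is then $15(m+N)$, and an adversary of constant cost has advantage 1 by querying $\mathsf{Out}$.

### D.3 Distinguishing without a Context

**Lemma 5.** *An adversary with $R\le(1-3\gamma)\rho mN$ rounds has advantage at most $3\exp(-\gamma^4m/16)$ against $G_0\approx G_1$.*

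*Proof.* Fix the adversary's coins. Say that it *wins* if it gives all inputs their correct values. With the same secrets, the two interactions agree unless it wins. It suffices to bound the probability of winning against $G_0$.

*Few acknowledgments.* Call the first assignment to $\mathsf{Ack}_k$ *blind* if the adversary has not yet seen $\mathsf{Tag}_k$. Each blind assignment is correct with conditional probability $1/2$. So the probability of winning with at least $\gamma m/2$ blind assignments is at most $2^{-\gamma m/2}$.

The expected number of active stages is $\gamma m/4$. By the Chernoff bound, there are at least $\gamma m/2$ of them with probability at most $e^{-\gamma m/12}$.

Until stage $N+1$ opens, only tags selected by active stages are visible. In a winning run outside these two events, at most $\gamma m$ acknowledgments are therefore given before that moment.

*One stage.* Let *phase $j$* consist of the rounds that begin when $j$ is the largest open stage. It may be empty. Call it *long* if it has at least $\ell=(1-2\gamma)m$ rounds. Say that stage $j$ is *passed* if it opens with at most $\gamma m$ acknowledgments given and $\mathsf{Ans}_j$ receives its correct value.

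Put $\theta=p\gamma/2$, and define

$$Z_j=\begin{cases}0&\text{if stage $j$ is not passed,}\\ 1-\theta&\text{if it is passed and phase $j$ is long,}\\ 1&\text{otherwise.}\end{cases}$$

The variable $Z_j$ depends only on the tags and the secrets of stages $1,\dots,j$. Condition on the tags and the secrets of the stages before $j$. We claim that the conditional expectation of $Z_j$ is at most $1-\theta\rho$.

We may assume that stage $j$ opens with at most $\gamma m$ acknowledgments given. Consider the *silent run* of phase $j$, in which stage $j$ is inactive. It is determined by our conditioning. Let $S$ contain the indices acknowledged before the phase, and those whose tag is queried or whose acknowledgment is given in the first $\ell$ rounds of the silent run. Then $|S|\le(1-\gamma)m$.

If stage $j$ is inactive, or is active with $\pi_j\notin S$, the actual run agrees with the silent run during these rounds. Indeed, in the second case $\mathsf{Tag}_{\pi_j}$ is not queried and $\mathsf{Hint}_j$ has no value. There are now two cases.

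- The silent phase is long. Then the actual phase is long with probability at least $1-p+p\gamma=\rho$, so $\mathbb E Z_j\le1-\theta\rho$.
- The silent phase is not long. With probability at least $p\gamma$, the stage is active and $\pi_j\notin S$. In that event the answer, if any, is independent of $\beta_j$. The stage therefore fails to be passed with probability at least $p\gamma/2$, so $\mathbb EZ_j\le1-\theta\le1-\theta\rho$.

*All stages.* The claim gives $\mathbb E\prod_jZ_j\le e^{-\theta\rho N}$. At most $R/\ell$ phases are long. Also $-\ln(1-\theta)\le\theta/(1-\gamma/2)$, because $\theta\le\gamma/2$. Hence

$$\begin{aligned}\Pr[\text{all stages are passed}]&\le(1-\theta)^{-R/\ell}e^{-\theta\rho N}\\&\le\exp\left(-\theta\rho N\Big(1-\frac{1-3\gamma}{(1-2\gamma)(1-\gamma/2)}\Big)\right)\\&\le e^{-\theta\rho N\gamma/2}\le e^{-\gamma^4m/16}.\end{aligned}$$

Here we used $(1-2\gamma)(1-\gamma/2)\ge1-5\gamma/2$, then $\theta N=\gamma^2m/8$ and $\rho\ge\gamma$. Adding the two exceptional events proves the lemma. ∎

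### D.4 The Size of the Axiom

Put $n=m+N$. We write $G_b$ in IPDL with size $O(n\log^3n)$. A Boolean gate is an assignment of constant size. Drawing the secrets, opening the stages and checking the inputs take $O(n\log n)$ gates and coins. Two channels that read each other provide a channel that never has a value.

It remains to wait on secretly chosen channels. Suppose that we have $O(n)$ ordered *sources*, each with a key and a signal channel, and $O(n)$ *listeners*, each with the key of some source. Keys have $O(\log n)$ bits and depend only on the secrets. We connect each listener to the first source with its key, in four steps.

1. Sort all records by key. Among equal keys, place the sources first, in reverse order, and then the listeners. Batcher's network [8] has $O(n\log^2n)$ comparators, each of which needs $O(\log n)$ gates.
2. Carry a signal along with each record, using a dummy signal for listeners. Each signal output of a comparator reads the swap bit and then reads only the selected signal input.
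3. In the sorted order, let each source keep its signal, and let each listener read the resulting signal of its predecessor.
4. Carry the signals back through a mirror copy of the network, with the same swap bits.

Each of these signal channels reads exactly one other signal channel. A listener therefore has a value exactly when its source does.

For the tags, stage $j$ is a source that signals its own opening. Its key is $\pi_j$ if it is active, and 0 otherwise. These sources are followed by $m$ more, with keys $1,\dots,m$, that signal the opening of stage $N+1$. The channel $\mathsf{Tag}_k$ listens with key $k$.

For the hints, $\mathsf{Ack}_k$ is a source with key $k$, and $\mathsf{Hint}_j$ listens with key $\pi_j$. Each tag and hint is then computed by a reaction of constant size.

### D.5 Choosing the Parameters

Take $\gamma=1/4$, and let $m$ be the largest power of two with $m\le z/16$. Let $N_0=\Theta(y)$ be a power of two for which the first adversary of Section D.2 has cost at most $y$. Put $N=\max(N_0,m/16)$.

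If $N>m/16$, use the first context of Section D.2. Otherwise $p=1$, and we use the second. In both cases the context has size at most $16m\le z$, and an adversary of cost at most $y$ has advantage 1.

By Lemma 5, an adversary with $mN/16=\Omega(yz+z^2)$ rounds has advantage at most $3e^{-m/4096}$ against the axiom. Theorem 2 follows for a sufficiently small $c$. ∎

To see that the term $m|X|$ in Lemma 2 has a sharp coefficient, fix a small $\gamma$ and let both $m$ and $N/m$ tend to infinity. Then $\rho\to1$ and $|X|=N+m$. By Lemma 5, $(1-3\gamma-o(1))\,m|X|$ rounds do not suffice, while the linear term is only $O(N+m)=o(m|X|)$.

## E Unrestricted Tapes: Proof of Corollary 1

Consider one congruence with context size at most $z$. By averaging, we can fix the coins of the context without decreasing the advantage of $A$. Each occurrence of $\mathsf{samp}$ then computes a function, and we give it its own symbol. This does not change the size.

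Every operation in the context now maps $a$ symbols to $b$ symbols, for some $a+b\le z$. A machine can place the input symbols on separate tapes, write all output symbols on separate tapes in one transition, and collect them on the first tape. It needs at most $z+2$ states, steps and tapes.

Apply Lemma 2 with $x=z+2$ and $\eta=0$, and sum over the derivation as in the proof of Theorem 1. ∎

## F Optimality of the Error: Proof of Theorem 3

Put

$$g=1-(1-\eta)^\lambda,\qquad\alpha=g\delta,\qquad r_j=\frac{j\alpha}{1-\alpha}\quad(0\le j<\xi).$$

Since $\xi\alpha\le1$, each $r_j$ lies in $[0,1]$. Let $F:\{0,1\}^\lambda\to\{0,1\}$ be a function to be chosen below.

**The interpretation.** There are three kinds of distribution symbol, each with a one-tape machine with $O(\lambda)$ states and steps.

- A uniform string of $\lambda$ bits is sampled exactly.
- A coin of bias $r_j$ is sampled by rounding both of its probabilities down to multiples of a fixed power of two that is at most $\eta$. The machine fails with the remaining probability, which is at most $\eta$.
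- The distribution $d(u)$ returns $(1,F(u))$ with probability $\eta$, and $(0,0)$ otherwise. Its machine fails with probability $\eta$ and otherwise returns $(0,0)$.

Say that a sample of $d$ *succeeds* if its first bit is 1.

**Axiom 1.** The protocol $G_b$ draws a uniform $u$ and takes $\lambda$ samples of $d(u)$. If one succeeds, which has probability $g$, it outputs $(u,1,F(u)\oplus b)$. Otherwise it outputs $(u,0,0)$. It also outputs independent coins of biases $r_0,\dots,r_{\xi-1}$.

For a fixed adversary, let $a_u\in[-1,1]$ be its acceptance probability on $(u,1,1)$ minus that on $(u,1,0)$. This number does not depend on $F$. The adversary's advantage is

$$g\,\Big|2^{-\lambda}\sum_u(-1)^{F(u)}a_u\Big| .$$

For a uniformly random $F$, Hoeffding's inequality shows that this exceeds $2^{-\lambda/5}$ with probability at most $2\exp(-2^{3\lambda/5}/2)$.

Up to renaming, the behavior of an adversary with $t$ tapes and cost $K\ge2$ is described by $K^{O(t)}$ bits. For $K=2^{c\lambda/t}$ and small enough $c$, there are at most $2^{2^{\lambda/2}}$ such descriptions. By a union bound, for large $\lambda$ some $F$ keeps all their advantages at most $2^{-\lambda/5}$. Fix this $F$.

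**The derivation.** The context $C_j$ has size $O(\lambda)$. It reads the triple and takes $s$ samples of $d(u)$. If the middle bit of the triple is 1 and one of its own samples succeeds, it recovers $b$ and outputs it. Otherwise it outputs the coin of bias $r_j$ supplied by $G_b$.

Let $E_{j,b}$ be $G_b\,\|\,C_j$ with the outputs of $G_b$ hidden. This protocol has no inputs and one Boolean output, which is 1 with probability

$$\alpha b+(1-\alpha)r_j=(j+b)\alpha .$$

Thus $E_{j,1}$ and $E_{j+1,0}$ are perfectly indistinguishable. We take these pairs as the remaining axioms. The chain

$$E_{0,0}\cong E_{0,1}\cong E_{1,0}\cong\dots\cong E_{\xi-1,1}$$

uses axiom 1 exactly $\xi$ times. The adversary of constant cost that returns the output bit distinguishes its two ends with advantage $\xi\alpha=g\,\xi\delta$. ∎
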